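\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{dfn}[thrm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[A direct proof of the monotonicity of the energy]{A direct proof of the monotonicity of the weighted energy for the normalized $p$-Laplacian evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\textbf{Abstract}
\end{center}

\medskip

Banerjee and Garofalo extended Struwe's monotonicity formula to viscosity solutions of the equation \eqref{eq} below, by approximating them with smooth solutions of regularized equations. We prove their theorem directly from the definition of viscosity solution. The solution is followed closely by a finite chain of functions, each obtained from the previous one by taking a maximum and a minimum, and neither operation increases the energy. No existence, uniqueness or regularity theory is needed, and one argument covers all $p\ge 1$.

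\medskip

\section{Introduction}

For $1\le p<\infty$ we consider in $\Rn\times[0,T)$ the equation $|Du|^{p-2}u_t=\dv(|Du|^{p-2}Du)$, written in the form
\begin{equation}\label{eq}
u_t=\Delta u+(p-2)\frac{\la D^2u\,Du,Du\ra}{|Du|^2}.
\end{equation}
This is the heat equation when $p=2$, and the level set equation of mean curvature flow when $p=1$, see \cite{ES1}, \cite{CGG}. Let $G(x,y,t)=(4\pi t)^{-n/2}e^{-|x-y|^2/4t}$. Banerjee and Garofalo proved in \cite[Theorem 8.2]{BG} that, if the initial datum is Lipschitz and constant outside a compact set, then for every $x\in\Rn$ the weighted energy
\begin{equation}\label{E}
E(t)=(T-t)^{p/2}\int_{\Rn}|Du(y,t)|^p\,G(x,y,T-t)\,dy
\end{equation}
of the viscosity solution is non-increasing. For $p=2$ this is the scalar case of Struwe's formula \cite{S}, and for $p=1$ it is a level set form of Huisken's formula \cite{H}.

For smooth solutions the result is an integration by parts, so the problem is to reach viscosity solutions. The proof in \cite{BG} follows the scheme of Evans and Spruck \cite{ES1}, \cite{ES3}. One solves a regularized quasilinear Cauchy problem, bounds the derivatives of its solution by parabolic regularity theory, and differentiates a regularized energy. The limit is identified with $u$ through the comparison principle, and further approximations are needed to admit Lipschitz data and to restart at positive times. Hupp and Mi\'skiewicz \cite{HM} derive the formula by scaling, also for systems, but only for smooth solutions of the regularized flow. For mean curvature flow there is a second route to the decay of the energy, through minimizing movements \cite{Ch}. It also constructs approximate flows and identifies their limit. See the introduction of \cite{CL} for an account of both methods.

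In the proof given here no auxiliary equation is solved. In similarity variables $E$ is the $p$-energy of a function $v(\cdot,s)$ with respect to a fixed Gaussian measure. The maximum of $v$ over a time interval is a subsolution of the stationary equation wherever it exceeds its initial value. Hence, raising a function which lies above that initial value up to this maximum cannot increase its energy. The same holds for lowering a function to the minimum. Alternating the two operations carries $v(\cdot,0)$ to a function as close as we like to $v(\cdot,S)$, and lower semicontinuity finishes the proof. Apart from basic facts on Sobolev functions, the only tool is Alexandrov's theorem.

The paper has two further sections. Section \ref{S:prel} contains the definition of solution and two elementary consequences of it. In Section \ref{S:mon} we prove the monotonicity, Theorem \ref{T:main}, for all initial data having a limit at infinity, and we deduce the monotonicity of the unweighted energy.

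We end this introduction with the sources of our ingredients. The use of similarity variables for weighted energies goes back to Giga and Kohn \cite{GK}. The proof of Proposition \ref{P:key} adapts the argument by which Julin and Juutinen \cite{JJ} show that viscosity solutions of the $p$-Laplace equation are weak solutions. From them we take the sup-convolution with exponent larger than two, the resulting bound on the Hessian, and the use of mollification and Fatou's lemma. Suprema in time are a familiar device for viscosity solutions, see e.g.\ \cite{BS}, and the recursion \eqref{play} is a version of the play operator of hysteresis theory \cite{KP}. What appears to be new is that this recursion decreases the energy, which makes an approximate flow unnecessary.

\section{Preliminaries}\label{S:prel}

Throughout, $1\le p<\infty$ and $0<T<\infty$. The notion of solution is that of \cite{ES1} and \cite{BG}.

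\begin{dfn}\label{D:sol}
A bounded continuous function $u$ on $\Rn\times[0,T)$ is a \emph{viscosity subsolution} of \eqref{eq} if the following holds. Whenever $\phi\in C^2$ and $u-\phi$ has a local maximum at a point $(y_0,t_0)$ with $t_0>0$, one has at that point
\begin{equation}\label{sub}
\phi_t\le\Delta\phi+(p-2)\la D^2\phi\,a,a\ra
\end{equation}
for some $a\in\Rn$ with $|a|\le1$, where $a=D\phi/|D\phi|$ if $D\phi\ne0$. It is a \emph{viscosity solution} if both $u$ and $-u$ are subsolutions.
\end{dfn}

\begin{rmrk}\label{R:past}
As is well known, \eqref{sub} remains true if the local maximum is only relative to the times $t\le t_0$. Indeed, adding $|y-y_0|^4+(t-t_0)^2$ to $\phi$, we may assume that the maximum is strict. For small $\eta>0$ the function $u-\phi-\eta/(t_0-t)$ then has local maxima in $\{t<t_0\}$ which tend to $(y_0,t_0)$ as $\eta\to0$. Since $\eta/(t_0-t)$ increases with $t$, \eqref{sub} holds for $\phi$ at these points, and we pass to the limit along a subsequence on which the vectors $a$ converge.
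\end{rmrk}

\begin{lemma}\label{L:inf}
Let $u$ be a viscosity solution with $u(y,0)\to c$ as $|y|\to\infty$. Then $u(y,t)\to c$ as $|y|\to\infty$, uniformly for $0\le t<T$.
\end{lemma}

\begin{proof}
Assume $c=0$, and let $M>\sup|u|$. For a ball $B=B_R(y_0)$ put
\[
\psi(y,t)=\sup_B|u(\cdot,0)|+MR^{-2}\big(|y-y_0|^2+2(n+p)t\big).
\]
This function violates \eqref{sub} everywhere, for every $|a|\le1$. By Remark \ref{R:past}, the maximum of $\pm u-\psi$ over $\overline B\times[0,t]$ is attained on the bottom or on the lateral boundary, where $\pm u\le\psi$. Thus $|u(y_0,t)|\le\sup_B|u(\cdot,0)|+2(n+p)MTR^{-2}$, and it suffices to take $R=|y_0|/2$.
\end{proof}

We will use \emph{Alexandrov's theorem} \cite[Section 6.4]{EG}: if $w+\Lambda|z|^2$ is convex on $\Rn$ for some $\Lambda$, then at almost every $z$ there are a vector $\xi=Dw(z)$ and a symmetric matrix $X=D^2w(z)$ such that
\begin{equation}\label{alex}
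w(z+h)=w(z)+\la\xi,h\ra+\tfrac12\la Xh,h\ra+o(|h|^2).
\end{equation}
At such a point the standard mollifications $w_j$ of $w$ satisfy $Dw_j(z)\to\xi$ and $D^2w_j(z)\to X$, as one sees by inserting \eqref{alex} in the convolution and putting the derivatives on the kernel.

\section{Monotonicity of the energy}\label{S:mon}

In \eqref{E} we agree that $E(T)=0$, and that $E(t)=+\infty$ if $t<T$ and $u(\cdot,t)\notin W^{1,p}_{loc}(\Rn)$.

\begin{thrm}[Weighted energy monotonicity]\label{T:main}
Let $u$ be a viscosity solution of \eqref{eq} in $\Rn\times[0,T)$ whose initial datum has a limit at infinity. If $p=1$, assume also that $u(\cdot,t)\in W^{1,1}_{loc}(\Rn)$ for every $t$. Then, for every $x\in\Rn$, the function $E$ is non-increasing on $[0,T]$.
\end{thrm}

\begin{rmrk}\label{R:BG}
Suppose that the initial datum is Lipschitz and constant outside a compact set. For $p>1$ we obtain Theorem 8.2 of \cite{BG}, and the finiteness of $E(t)$ is part of the conclusion. For $p=1$ we obtain Theorem 8.5 of \cite{BG}. The additional assumption, which gives a meaning to \eqref{E}, holds in that case: the solutions of \cite{ES1} do not increase the sup-norm distance between initial data, so comparison with translates shows that $u(\cdot,t)$ is Lipschitz.
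\end{rmrk}

We first pass to similarity variables. Fix $0\le t_1<t_2<T$, put $S=\log\frac{T-t_1}{T-t_2}$, and for $s\ge0$ define
\[
v(z,s)=u\big(x+\sqrt{T-t}\,z,\,t\big),\qquad\text{where}\quad T-t=(T-t_1)e^{-s}.
\]
By Lemma \ref{L:inf}, $v$ is uniformly continuous on $\Rn\times[0,S]$. Set
\[
d\gamma=(4\pi)^{-n/2}e^{-|z|^2/4}dz,\qquad J(f)=\int_{\Rn}|Df|^p\,d\gamma,
\]
with $J(f)=+\infty$ if $f\notin W^{1,p}_{loc}(\Rn)$. Then $E(t)=J(v(\cdot,s))$, and we must show that
\begin{equation}\label{goal}
J(v(\cdot,S))\le J(v(\cdot,0)).
\end{equation}
For $\xi\ne0$ let
\[
L(z,\xi,X)=\tr X+(p-2)\frac{\la X\xi,\xi\ra}{|\xi|^2}-\frac12\la z,\xi\ra .
\]
By the chain rule and Remark \ref{R:past},
\begin{equation}\label{veq}
\phi_s\le L(z,D\phi,D^2\phi)
\end{equation}
at every point $(z,s)$ with $s>0$ and $D\phi\neq0$ at which $v-\phi$ has a local maximum relative to earlier times. The same is true for $-v$.

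Given $\delta,K>0$, we introduce a lower and an upper obstacle,
\begin{align*}
v^-(z,s)&=\max_{y\in\Rn}\big\{v(y,s)-K|y-z|^4\big\}-\delta(1+s),\\
v^+(z,s)&=\min_{y\in\Rn}\big\{v(y,s)+K|y-z|^4\big\}+\delta(1+s).
\end{align*}
Comparison with $y=z$ shows that every extremal point $y$ satisfies
\begin{equation}\label{near}
K|y-z|^4\le2\sup|v|.
\end{equation}
The proof of Theorem \ref{T:main} rests on the following result.

\begin{prop}\label{P:key}
Let $0\le\alpha<\beta\le S$, and let $f$ be bounded and continuous, with $J(f)<\infty$.
\begin{itemize}
\item[(i)] If $f\ge v^-(\cdot,\alpha)$ and $w=\max_{\alpha\le s\le\beta}v^-(\cdot,s)$, then $J(\max\{f,w\})\le J(f)$.
\item[(ii)] If $f\le v^+(\cdot,\alpha)$ and $W=\min_{\alpha\le s\le\beta}v^+(\cdot,s)$, then $J(\min\{f,W\})\le J(f)$.
\end{itemize}
\end{prop}

\begin{proof}
Part (ii) is part (i) for $-v$ and $-f$, so we prove (i). By \eqref{near}, on each unit ball $w$ is a maximum of functions $\text{const}-K|y-\cdot|^4$ whose first and second derivatives are bounded independently of the ball. Hence $w$ is bounded and Lipschitz, and $w+\Lambda|z|^2$ is convex for some $\Lambda$.

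\smallskip
\emph{Step 1.} Let $z$ be a point where $w(z)>f(z)$ and \eqref{alex} holds with $\xi\ne0$. We claim that, with $C=3(4K)^{1/3}$,
\begin{equation}\label{point}
X\ge-C|\xi|^{2/3}I,\qquad L(z,\xi,X)\ge\delta .
\end{equation}
Choose $y\in\Rn$ and $s\in[\alpha,\beta]$ with $w(z)=v(y,s)-K|y-z|^4-\delta(1+s)$. The function $w+K|y-\cdot|^4$ has a minimum at $z$. Therefore
\[
\xi=4K|y-z|^2(y-z),\qquad X\ge-12K|y-z|^2I,
\]
which gives the first inequality, and also $\la y-z,\xi\ra\ge0$. Next, $s>\alpha$, because $w(z)>f(z)\ge v^-(z,\alpha)$. Using $(y+h,s')$ as a competitor in the definition of $w(z+h)$, we find
\[
v(y+h,s')-v(y,s)\le w(z+h)-w(z)+\delta(s'-s),\qquad h\in\Rn,\quad\alpha\le s'\le s.
\]
By \eqref{alex}, for each $\eta>0$ we may thus apply \eqref{veq} at $(y,s)$ to the test function $\phi(y+h,s')=\la\xi,h\ra+\frac12\la Xh,h\ra+\eta|h|^2+\delta s'$. Letting $\eta\to0$ gives
\[
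\delta\le L(y,\xi,X)=L(z,\xi,X)-\tfrac12\la y-z,\xi\ra\le L(z,\xi,X).
\]

\smallskip
\emph{Step 2.} Let $\zeta=\max\{w-f,0\}$, a bounded function with $D\zeta\in L^p(\gamma)$. Let $A(\xi)=|\xi|^{p-2}\xi$, with $A(0)=0$. We claim that
\begin{equation}\label{weak}
\int_{\Rn}\la A(Dw),D\zeta\ra\,d\gamma\le0 .
\end{equation}
For $\ve>0$ put
\[
A_\ve(\xi)=m\,\xi,\qquad m=\frac{|\xi|^p}{\ve^2+|\xi|^2},\qquad\theta=\frac{\ve^2}{\ve^2+|\xi|^2}.
\]
The field $A_\ve$ is $C^1$, with $DA_\ve(0)=0$ and, for $\xi\ne0$ and $\nu=\xi/|\xi|$,
\[
DA_\ve(\xi)=m\big(I+(p-2+2\theta)\,\nu\otimes\nu\big)\ge0 .
\]
Consider the operator
\[
Qw=\tr\big(DA_\ve(Dw)D^2w\big)-\tfrac12\la z,A_\ve(Dw)\ra,
\]
which on smooth functions equals $e^{|z|^2/4}\dv\big(e^{-|z|^2/4}A_\ve(Dw)\big)$. At the points of Step 1, \eqref{point} and the inequality $\theta|\xi|^{2/3}\le\ve^{2/3}$ give
\[
Qw=m\big(L(z,\xi,X)+2\theta\la X\nu,\nu\ra\big)\ge m\big(\delta-2C\ve^{2/3}\big),
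\]
while $Qw=0$ where $Dw=0$. So $\zeta\,Qw\ge0$ almost everywhere once $\ve$ is small.

The mollifications $w_j$ have uniformly bounded gradients, and $D^2w_j\ge-2\Lambda I$. Since $DA_\ve\ge0$, it follows that $Qw_j\ge-C_\ve(1+|z|)$ with $C_\ve$ independent of $j$. Moreover, $Qw_j\to Qw$ almost everywhere. Fatou's lemma, an integration by parts and dominated convergence now yield
\[
0\le\int\zeta\,Qw\,d\gamma\le\liminf_{j\to\infty}\int\zeta\,Qw_j\,d\gamma=-\int\la A_\ve(Dw),D\zeta\ra\,d\gamma .
\]
There is no contribution from infinity, because $\zeta$, $Dw_j$ and $D^2w_j$ are bounded for each $j$. Since $A_\ve\to A$ pointwise and $|A_\ve|\le|A|$, we obtain \eqref{weak} by letting $\ve\to0$.

\smallskip
\emph{Step 3.} Almost everywhere, $D\zeta=Dw-Df$ on $\{w>f\}$ and $D\zeta=0$ elsewhere. As $pA(\xi)$ is a subgradient of the convex function $|\cdot|^p$ at $\xi$, \eqref{weak} gives
\[
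J(\max\{f,w\})-J(f)=\int_{\{w>f\}}\big(|Dw|^p-|Df|^p\big)\,d\gamma\le p\int\la A(Dw),D\zeta\ra\,d\gamma\le0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
To prove \eqref{goal} we may assume that $J(v(\cdot,0))<\infty$. Fix $\delta>0$. By \eqref{near} and the uniform continuity of $v$, we can choose $K$ so large that on $\Rn\times[0,S]$
\begin{equation}\label{tube}
v-\delta(1+S)\le v^-\le v-\tfrac\delta2,\qquad v+\tfrac\delta2\le v^+\le v+\delta(1+S).
\end{equation}
We can also choose $0=s_0<s_1<\dots<s_N=S$ so that, for every $z$, the oscillation of $v(z,\cdot)$ on each $[s_{k-1},s_k]$ is at most $\delta$. Then \eqref{tube} gives
\[
w_k:=\max_{s_{k-1}\le s\le s_k}v^-(\cdot,s)\ \le\ \min_{s_{k-1}\le s\le s_k}v^+(\cdot,s)=:W_k .
\]
Define
\begin{equation}\label{play}
f_0=v(\cdot,0),\qquad f_k=\min\big\{\max\{f_{k-1},w_k\},W_k\big\},\quad k=1,\dots,N.
\end{equation}
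We have $w_k\le f_k\le W_k$ for $k\ge1$. Together with \eqref{tube} for $k=0$, this shows that
\begin{equation}\label{between}
v^-(\cdot,s_k)\le f_k\le v^+(\cdot,s_k),\qquad k=0,\dots,N.
\end{equation}
Thus $f_{k-1}\ge v^-(\cdot,s_{k-1})$. Also $\max\{f_{k-1},w_k\}\le v^+(\cdot,s_{k-1})$, by \eqref{between} and because $w_k\le W_k\le v^+(\cdot,s_{k-1})$. Parts (i) and (ii) of Proposition \ref{P:key} therefore apply in turn, and give inductively
\[
J(f_k)\le J(\max\{f_{k-1},w_k\})\le J(f_{k-1}).
\]
By \eqref{tube} and \eqref{between}, the last function $F_\delta=f_N$ of the chain satisfies
\[
J(F_\delta)\le J(v(\cdot,0)),\qquad\sup_{\Rn}|F_\delta-v(\cdot,S)|\le\delta(1+S).
\]
Now let $\delta\to0$. If $p>1$, weak compactness of $DF_\delta$ in $L^p(\gamma)$ shows that $v(\cdot,S)\in W^{1,p}_{loc}(\Rn)$ and that \eqref{goal} holds. If $p=1$, then $v(\cdot,S)\in W^{1,1}_{loc}(\Rn)$ by assumption. On this space $J(f)$ is the supremum of $(4\pi)^{-n/2}\int f\dv(e^{-|z|^2/4}Y)\,dz$ over $Y\in C^1_0(\Rn;\Rn)$ with $|Y|\le1$. So $J$ is lower semicontinuous under uniform convergence, and \eqref{goal} follows again.

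We have proved that $E(t_2)\le E(t_1)$ when $t_2<T$. The case $t_2=T$ is trivial, since $E\ge0=E(T)$.
\end{proof}

The decay of the unweighted energy, proved separately in \cite[Theorem 8.1]{BG} and, for $p=1$, in \cite{ES3}, is a limiting case of Theorem \ref{T:main}.

\begin{cor}[Unweighted energy monotonicity]\label{C:unw}
If $u$ satisfies the assumptions of Theorem \ref{T:main} for every $T>0$, then $t\mapsto\int_{\Rn}|Du(y,t)|^p\,dy$ is non-increasing on $[0,\infty)$.
\end{cor}

\begin{proof}
For $t_1<t_2<T$ and $x=0$, Theorem \ref{T:main} reads
\[
\int_{\Rn}|Du(y,t_2)|^pe^{-\frac{|y|^2}{4(T-t_2)}}dy\le\Big(\frac{T-t_1}{T-t_2}\Big)^{\frac{p-n}2}\int_{\Rn}|Du(y,t_1)|^pe^{-\frac{|y|^2}{4(T-t_1)}}dy .
\]
Let $T\to\infty$ and use monotone convergence.
\end{proof}

\end{document}
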